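\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}

\title{A Counterexample to the Directed Switching Game Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the 1986 conjecture of Hamidoune and Las Vergnas that the directed switching game on an oriented matroid has the same winner as Lehman's undirected game. Our smallest counterexample has rank four and eight elements, and both numbers are best possible. We also show that deciding the winner is PSPACE-complete, and that the conjecture does hold for oriented matroids that come from series-parallel tropical linear spaces.
\end{abstract}

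\maketitle

\section{Introduction}

Let $M$ be a matroid on a finite set $E$ with rank function $r$, and let $e\in E$ be an element that is not a loop. In the \emph{switching game}, Maker and Breaker take turns choosing an unplayed element of $E-e$ until none is left. Maker keeps his elements and Breaker deletes hers. Maker wins if he holds $C-e$ for some circuit $C$ containing $e$.

A set $X\subseteq E$ is a \emph{block} if it is the union of two disjoint bases of $M|X$. By a theorem of Edmonds \cite{Ed}, this means that $|X|=2r(X)$ and $|Y|\le 2r(Y)$ for all $Y\subseteq X$. Lehman \cite{Le} proved that Maker wins going first if and only if $e$ lies in a block. In particular, the winner can be found in polynomial time.

Now let $M$ be oriented. In the \emph{directed switching game} of \cite{HL}, Maker must give each of his elements a sign at the moment he takes it. He wins if there is a signed circuit $C$, positive at $e$, such that he holds every element of $C-e$ with the sign it has in $C$. Suppose that $M$ is given by vectors $a_i$, $i\in E$, over an ordered field. We call a solution of
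\begin{equation}\label{eq:main}
a_e+\sum_{i\ne e}x_ia_i=0
\end{equation}
\emph{conforming} if every $i$ with $x_i\neq0$ is held by Maker with the sign of $x_i$. Every linear dependence is a sum of circuits that agree with it in sign \cite{OM}, so Maker wins exactly when a conforming solution exists.

\begin{conjecture}[Hamidoune and Las Vergnas \cite{HL}]\label{conj}
For every oriented matroid, every $e$, and either choice of the starting player, the directed game has the same winner as the undirected game.
\end{conjecture}

The conjecture was proved in \cite{HL} for graphic and cographic oriented matroids. Forge and Vieilleribi\`ere \cite{FV} proved it for Lawrence oriented matroids, and Chatelain and Ram\'irez Alfons\'in \cite{CR} for unions of uniform oriented matroids of ranks one and two. To our knowledge the general case has remained open.

Our examples resemble a construction in the work of Yu and Yuster \cite{YY} on tropical bases. They build the circuits of a matroid by \emph{pasting} smaller circuits along a single common element, and they turn a real weight vector that violates a circuit into a $0/1$ vector by cutting it at a threshold. The tropical condition on a circuit survives pasting, and so does Maker's undirected strategy in the examples below. What he cannot control is the sign of the common element. A similar threshold argument turns this observation into a game about cuts.

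In Section 2 we prove our main result, that Conjecture \ref{conj} fails in every rank at least four. It fails even for single-element extensions of graphic matroids. In Section 3 we prove the conjecture in rank at most three. In Section 4 we show that the directed game is PSPACE-complete, so no criterion like Lehman's can replace the conjecture unless $\mathrm{NP}=\mathrm{PSPACE}$. Finally, in Section 5 we use tropical linear spaces to prove the conjecture for a class that contains the Lawrence oriented matroids.

\section{Extensions of graphic matroids}

Let $G$ be a connected graph with vertex set $V$, and let $b\in\RR^V$ be a nonzero vector with coordinate sum zero. We write $b(S)=\sum_{x\in S}b_x$. Let $M(G,b)$ be the oriented matroid with a vector $\varepsilon_x-\varepsilon_y$ for each edge $xy$ and one more vector $a_e=-b$. Here the $\varepsilon_x$ are the unit vectors of $\RR^V$.

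Signing an edge amounts to directing it. A conforming solution of \eqref{eq:main} is then a \emph{$b$-flow}, that is, a nonnegative flow on Maker's arcs with net outflow $b_x$ at each vertex $x$. Maker wins the undirected game if he gets a spanning tree, since its edges span all vectors with coordinate sum zero.

The obstructions to a $b$-flow can be taken to be $0/1$ vectors. This is a case of Gale's theorem \cite{Ga}. We prove it by a threshold argument like the one in \cite[Section 2]{YY}.

\begin{lemma}\label{cut}
A set of arcs carries no $b$-flow if and only if there is a set $S\subseteq V$ with $b(S)>0$ that none of the arcs leaves.
\end{lemma}

\begin{proof}
If no arc leaves $S$, then every flow has net outflow at most zero from $S$. So such a set rules out a $b$-flow.

Conversely, suppose there is no $b$-flow. By Farkas' lemma there is $\pi\in\RR^V$ with $\pi\cdot b>0$ and $\pi_x\le\pi_y$ for every arc $x\to y$. No arc leaves any of the sets $S_\theta=\{x:\pi_x>\theta\}$. Since $b(V)=0$, we have $\pi\cdot b=\int_{\RR} b(S_\theta)\,d\theta$. Hence $b(S_\theta)>0$ for some $\theta$.
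\end{proof}

\subsection{Books}

The \emph{book} $B_m$ has vertices $u,v,1,\dots,m$ and consists of the $m$ triangles $uvi$. Their common edge $uv$ is the \emph{spine}. These triangles are the only induced cycles, and every other cycle comes from pasting two of them along the spine. In a spanning tree that contains the spine, the flow from $u$ to $v$ is $b_u$ plus one term for each triangle. That term is $b_i$ if $i$ is attached to $u$, and $0$ otherwise. Breaker can choose each of these terms without losing the move.

\begin{lemma}\label{force}
Suppose that $b_i\ne0$ for $i=1,\dots,m$ and that Maker starts the directed game on $M(B_m,b)$. If his first arc enters a set $S$ that has $b(S)>0$ and contains exactly one of $u$ and $v$, then Breaker wins.
\end{lemma}

\begin{proof}
The cut between $S$ and $V\setminus S$ consists of the spine and exactly one of the two edges at each vertex $i$. Maker's first edge belongs to this cut. Breaker runs through the vertices $i\in\{1,\dots,m\}$ that are not on that edge, and at each of them she deletes the edge of the cut.

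Suppose that at some point Maker does not answer by taking the other edge at $i$. Then Breaker deletes that edge too. No arc will ever leave $\{i\}$ or $V-i$. One of these two sets has positive weight because $b_i\neq0$, so Breaker wins by Lemma \ref{cut}.

Otherwise all of Maker's answers lie outside the cut. After the last of them it is Breaker's turn, and the only edge of the cut that can still be unplayed is the spine. If it is unplayed, she deletes it. Maker's only arc in the cut now enters $S$, so Breaker wins by Lemma \ref{cut}.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{counter}
Let $m\ge3$, and let
$$b_u=b_v=-1,\qquad b_1=\dots=b_{m-1}=2,\qquad b_m=4-2m.$$
The realizable oriented matroid $M(B_m,b)$ has rank $m+1$ and $2m+2$ elements. Going first, Maker wins the undirected game on it and loses the directed game. Thus Conjecture \ref{conj} is false.
\end{theorem}

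\begin{proof}
Maker wins the undirected game: He takes the spine. Whenever Breaker deletes an edge at a vertex $i$, he takes the other edge at $i$. He ends with a spanning tree.

Maker loses the directed game: Every arc leaves $u$, leaves $v$, or goes from some $i\in\{1,\dots,m\}$ to $u$ or $v$. By the symmetry between $u$ and $v$, there are two cases for his first arc.

Case 1) It leaves $u$. Then it enters $S=V-u$, and $b(S)=1$.

Case 2) It is $i\to u$ with $i\in\{1,\dots,m\}$. Choose $j\in\{1,2\}$ with $j\ne i$. The arc enters $S=\{u,j\}$, and $b(S)=1$.

In both cases Breaker wins by Lemma \ref{force}.
\end{proof}

\begin{example}
For $m=3$, omitting the coordinate $v$ gives the configuration
$$
\begin{array}{c|rrrrrrr|r}
 & uv & 1v & 2v & 3v & 1u & 2u & 3u & e\\ \hline
u & 1 & 0 & 0 & 0 & -1 & -1 & -1 & 1\\
1 & 0 & 1 & 0 & 0 & 1 & 0 & 0 & -2\\
2 & 0 & 0 & 1 & 0 & 0 & 1 & 0 & -2\\
3 & 0 & 0 & 0 & 1 & 0 & 0 & 1 & 2
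\end{array}
$$
The first four columns form a basis, and so do the last four. Hence the ground set is a block, as Lehman's theorem requires. \qed
\end{example}

Regular matroids include both of the classes treated in \cite{HL}, while the examples of \cite{FV} are uniform. Theorem \ref{counter} does not decide the conjecture for either of these families.

\begin{problem}
Does Conjecture \ref{conj} hold for regular oriented matroids? Does it hold for uniform ones?
\end{problem}

\section{Oriented matroids of small rank}

We now show that the example with $m=3$ is as small as possible. We first reduce the conjecture to a statement about blocks.

\begin{lemma}\label{reduce}
Suppose that for every inclusion-minimal block $X$ containing $e$, Maker wins the directed game on $M|X$ going first. Then Conjecture \ref{conj} holds for $M$ and $e$.
\end{lemma}

\begin{proof}
A winning strategy for Maker in the directed game also wins the undirected game. Conversely, suppose he wins the undirected game. At his first turn, Lehman's theorem gives a block containing $e$ that has no deleted element. He chooses a minimal such block $X$ and follows his strategy for $M|X$. If Breaker makes a move that is not available in that game, he pretends that she has deleted some element that is.
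\end{proof}

\begin{theorem}\label{small}
Conjecture \ref{conj} holds for all oriented matroids of rank at most three, and for all oriented matroids with at most seven elements.
\end{theorem}

\begin{proof}
In both cases every block has rank at most three. By Lemma \ref{reduce} we may assume that $E$ is a block of rank $d\le3$, that no smaller block contains $e$, and that Maker starts. The case $d=1$ is trivial. Oriented matroids of rank at most three on at most eight elements are realizable \cite{OM}. So we may regard the $x_i$, $i\ne e$, as $2d-1$ affine functions on the $(d-1)$-dimensional space of real solutions of \eqref{eq:main}.

These functions, together with the constant $x_e=1$, represent the dual matroid. The set $E$ is a block of the dual too, so $|Y|\le 2r^*(Y)$ for all $Y$. The inequality is strict for nonempty $Y\subseteq E-e$. Indeed, equality would give $r(E\setminus Y)=d-|Y|/2$, and $E\setminus Y$ would be a smaller block containing $e$. Hence no $x_i$ is zero, no two of the $x_i$ with $i\neq e$ are proportional, and at most one of them is constant.

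The endgame: Suppose Maker is to move, three elements are unplayed, and the solutions that vanish on the deleted elements form a line. Let $H$ be the convex subset of this line allowed by the signs he has chosen so far. Assume that none of the three functions vanishes on the whole line, and that at least two of them have a zero in $H$. We claim that Maker wins.

If one of the functions is constant on the line, he takes it with its sign. Otherwise there are three zeros, counted with multiplicity, and one of the outer two can be removed so that the others lie in $H$. He takes the corresponding function, with a sign that it weakly has at the other two zeros. In both cases Breaker deletes one of the two remaining functions. Its zero is a conforming solution once Maker signs the last element suitably. This proves the claim, and it settles $d=2$.

Let $d=3$. We identify each nonconstant function with its zero line in the plane of solutions. These lines are distinct. The inequality $|Y|\le2r^*(Y)$ shows that at most three of them are parallel, and at most two if some $x_i$, $i\ne e$, is constant. Call $f$ \emph{safe} if, for one of the two sets $H=\{\pm x_f\ge0\}$, each of the other four elements is a line that crosses at least two of the remaining three inside $H$. If Maker starts with a safe element and that sign, he wins by the endgame. It remains to find a safe element.

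Case 1) Some $x_f$ is constant. Then $f$ is safe, with $H$ the whole plane. In the remaining cases there are five lines.

Case 2) Three lines are parallel. An outer one is safe, with $H$ the side containing the other two.

Case 3) There are two parallel pairs and a fifth line $\ell$ crossing them. Let $f$ be a line whose crossing with $\ell$ is outermost, and let $H$ be the side containing its parallel. All crossings on $\ell$ and on that parallel lie in $H$, so $f$ is safe.

Case 4) The only parallel lines are $f$ and $f'$. Let $H$ be the side of $f$ containing $f'$, and let $H'$ be the side of $f'$ containing $f$. The complements of $H$ and $H'$ are disjoint. So we may assume that at most one of the three pairs of other lines crosses outside $H$. Then $f$ is safe.

Case 5) No two lines are parallel. Among such arrangements, safety of a given line is a closed condition. So we may perturb and assume that no three lines meet. Call a vertex \emph{inner} if all four regions around it are bounded.

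The four lines other than $f$ bound a quadrilateral and two triangles. The two edges that the quadrilateral shares with the triangles form a path, and this path contains the middle crossing of each of the four lines. If $f$ misses the path, then $f$ is safe. If $f$ meets the path, it does so at an inner vertex. Thus it suffices to show that at most four lines contain an inner vertex.

Five lines in general position have six bounded regions. Let $P$ be an inner vertex, and let $R,R'$ be the two bounded regions that do not touch $P$. Let $Q=h\cap k$ be another inner vertex, where the line $h$ misses $P$. The two regions at $Q$ that $h$ separates from $P$ must be $R$ and $R'$. So $Q$ is an end of their common edge, and there are at most two choices for $Q$. The other two regions at $Q$ touch $P$ and lie on opposite sides of $k$, so $k$ passes through $P$. Each $Q$ therefore adds only one line to the two lines through $P$.
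\end{proof}

\section{Complexity of the directed game}

Even and Tarjan \cite{ET} showed that the switching game on a graph becomes PSPACE-complete when it is played on vertices. We show that choosing signs has the same effect. We use the following theorem of Schaefer \cite{Sc}. Given a CNF formula without negations, two players alternately pick variables, and the first player wins if he gets a variable in every clause. Deciding whether he has a winning strategy is PSPACE-complete.

Extra deletions never hurt Breaker, since they only reduce Maker's options. She can therefore combine second-player strategies on disjoint boards by answering on the board where Maker has just moved. If no answer is called for, or the required element is already deleted, she plays arbitrarily.

Let $D$ be the book $B_3$ with a second copy of the spine. Its edges form four \emph{pairs}: the two spines, and the two edges at each of $1,2,3$. The \emph{standard direction} of a spine is $v\to u$, and that of an edge at $i\in\{1,2,3\}$ is away from $i$. In the coordinates $u,v,1,2,3$, let
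$$b=(-1,-1,2,2,-2),\qquad c=(-8,2,2,2,2).$$

\begin{lemma}\label{gadget}
\emph{(a)} On two disjoint copies of $D$, Breaker going second can ensure that in at least one copy Maker's arcs carry no $b$-flow.

\emph{(b)} If Maker holds an edge from each pair of $D$ in its standard direction, then his arcs carry a $(b+\lambda c)$-flow for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
(a) Breaker answers Maker's first move by deleting a spine in the other copy. That copy is now an unplayed book $B_3$ with Maker to start, and she wins there by Theorem \ref{counter}.

(b) Every vertex has a directed path to $u$. So a nonempty set $S$ that no arc leaves contains $u$. The vector $b+\lambda c$ has sum zero and is nonnegative away from $u$, hence $(b+\lambda c)(S)\le0$. Now apply Lemma \ref{cut}.
\end{proof}

\begin{theorem}\label{hard}
Given integer vectors $a_i$, $i\in E$, and an element $e$, it is PSPACE-complete to decide whether Maker wins the directed game going first. This remains true if all entries have absolute value at most $8$ and Maker wins the undirected game even going second.
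\end{theorem}

\begin{proof}
The game has fewer than $|E|$ moves and its outcome is decided by a linear program, so the problem is in PSPACE.

Given a CNF formula without negations, take two copies of $D$ for each clause, all on disjoint vertex sets. We work in the space with one coordinate for each of these vertices. The elements of $E$ are the edges of the copies, the variables, and $e$. The edges have their usual vectors. The vector of a variable equals $-c$ on each copy whose clause contains that variable, and is zero elsewhere. The vector $a_e$ equals $-b$ on every copy. On the two copies that belong to a clause $C$, a conforming solution is then a $(b+\lambda_Cc)$-flow, where
$$\lambda_C=\sum_{y\in C}x_y.$$

Going second in the undirected game, Maker can get an edge from every pair. This gives him a spanning tree in each copy, and these trees span $a_e$. We claim that he wins the directed game going first if and only if the first player wins on the formula.

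The condition is sufficient: Maker follows the winning strategy on the variables and signs each of his variables positively. He answers the deletion of an edge by taking its partner in the standard direction. An answer can be unavailable only after the variables are used up, and then he takes any unplayed edge in the standard direction. He ends with a variable in every clause and an edge in every pair. Put $x_y=1$ for his variables and $x_y=0$ for the others. Then $\lambda_C\ge1$ for all $C$, and Lemma \ref{gadget}(b) gives a conforming solution.

The condition is necessary: Suppose the second player wins on the formula. Breaker follows that strategy on the variables, and follows Lemma \ref{gadget}(a) on the two copies of each clause. At the end some clause $C$ contains no variable of Maker. A conforming solution would have $\lambda_C=0$, so it would give a $b$-flow in both copies of $C$. Breaker has prevented this.
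\end{proof}

These examples have two disjoint bases that avoid $e$, and Maker can still lose going first. We do not know whether more bases would help him.

\begin{problem}
Is there a constant $k$ such that Maker wins the directed game whenever $E-e$ contains $k$ disjoint bases of $M$?
\end{problem}

\section{Series-parallel tropical linear spaces}

Let $K$ be the field of Puiseux series in $t$ with real coefficients and real exponents, ordered by the sign of the leading coefficient. We write $\deg$ for the lowest exponent, with $\deg0=\infty$. Let $M$ be the oriented matroid of vectors $a_i$, $i\in E$, that span $K^d$. For a basis $B$, let $p(B)$ be the degree of its determinant. For $w\in\RR^E$, put
$$\varphi(w)=\max_B\,\bigl(w(B)-p(B)\bigr).$$
The bases attaining the maximum form a matroid $M_w$. The base polytopes $P(M_w)$ are the cells of the regular subdivision of $P(M)$ that is dual to the tropical linear space of $p$ \cite{Sp}.

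Following Speyer \cite{Sp}, we call the configuration \emph{series-parallel} if every $M_w$ is a direct sum of series-parallel matroids, loops and coloops. This is a condition on the cells only,  so $M$ itself may well be uniform. It passes to minors, as one sees by giving very large weight to contracted elements and very negative weight to deleted ones.

We need two properties of the convex function $\varphi$. Its subdifferential at $w$ is $P(M_w)$, so
\begin{equation}\label{eq:sub}
w\text{ minimizes } z\mapsto\varphi(z)-y\cdot z\quad\Longleftrightarrow\quad y\in P(M_w).
\end{equation}
It is also submodular, being the conjugate of a valuated matroid \cite[Chapter 8]{Mu}. That is, writing $\vee$ and $\wedge$ for the coordinatewise maximum and minimum,
\begin{equation}\label{eq:mod}
\varphi(w\vee w')+\varphi(w\wedge w')\le\varphi(w)+\varphi(w').
\end{equation}

When $E$ is a block, the point $h=(\frac12,\dots,\frac12)$ lies in $P(M)$. Put $F(w)=\varphi(w)-h\cdot w$. By \eqref{eq:sub}, the minimizers of $F$ form a nonempty polyhedron $W$. Both $F$ and $W$ are unchanged by adding multiples of $(1,\dots,1)$.

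\begin{lemma}\label{pairs}
Suppose the configuration is series-parallel and $E$ is a block. Then $E$ has a partition into pairs such that, for every $w$ in the relative interior of $W$, the bases of $M_w$ are the transversals of the pairs.
\end{lemma}

\begin{proof}
For all such $w$, the polytope $P(M_w)$ is the unique cell with $h$ in its relative interior. Let $N$ be a connected component of $M_w$, and let $\rho$ be its rank function. Then $|N|=2\rho(N)$, and $|Y|<2\rho(Y)$ for every nonempty proper subset $Y$ of $N$.

A connected series-parallel matroid with at least two elements has a circuit or a cocircuit of size two. If $|N|>2$, then this circuit, or the complement of this cocircuit, violates the strict inequality. So $N$ consists of two parallel elements.
\end{proof}

\begin{theorem}\label{tropical}
Conjecture \ref{conj} holds for the oriented matroid of every series-parallel configuration over $K$.
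\end{theorem}

\begin{proof}
By Lemma \ref{reduce} we may assume that $E$ is a block and that Maker starts. We prove by induction on $|E|$ that he can reach a conforming solution $x$ with
\begin{equation}\label{eq:bound}
\deg x_i\ge w_e-w_i\qquad\text{for all } i\ne e\text{ and all }w\in W.
\end{equation}

Case 1) A smaller block $X$ contains $e$. Let $w\in W$, and write $h$ as a convex combination of bases $B$ of $M_w$. Since $|B\cap X|\le r(X)=h(X)$, each $B\cap X$ is a basis of $M|X$. The determinant of $B$ then factors into those of $B\cap X$ in $M|X$ and $B\setminus X$ in $M/X$. So $B\cap X$ is a basis of $(M|X)_w$. By \eqref{eq:sub}, the restriction of $w$ is a minimizer for $M|X$. Maker plays on $X$ as in Lemma \ref{reduce}, and \eqref{eq:bound} follows by induction.

Case 2) No smaller block contains $e$. Let $f$ be the partner of $e$ in Lemma \ref{pairs}. Fix a transversal $B_0$ containing $f$, and let $c_i$ be the coefficient of $a_f$ when $a_i$ is written in the basis $B_0$. Maker takes $f$ with the sign of $-c_e$. By continuity it is enough to prove \eqref{eq:bound} for $w$ in the relative interior of $W$, and we may assume $w_e=0$. The strategy will not depend on $w$. If $E=\{e,f\}$, only the last of the following three steps is needed.

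The game continues on a block: Suppose Breaker deletes $g$, and let $M'=M/f\backslash g$. A block $Y$ of $M$ has rank at most $|Y|/2$ in $M_w$, so it is a union of pairs. If it contains $f$, then it contains $e$ and equals $E$. Hence every $X\subseteq E\setminus\{f,g\}$ satisfies $|X+f|<2r(X+f)$, which gives $|X|\le2r_{M'}(X)$. So the ground set of $M'$ is a block. Write $F'$ and $W'$ for its function and its set of minimizers. Maker follows the strategy for $M'$ given by induction. The resulting solution extends uniquely to a solution $x$ of \eqref{eq:main} with $x_g=0$.

The other coordinates are small: Let $g^*$ be the partner of $g$, and restrict $w$ to $E\setminus\{f,g\}$. Removing $f$ from a transversal that contains $f$ and $g^*$ gives a basis of $M'_w$. The average of these bases is $0$ at $e$, is $1$ at $g^*$, and is $\frac12$ elsewhere. By \eqref{eq:sub}, $w$ minimizes
$$F'(z)+\tfrac12(z_e-z_{g^*}).$$
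Choose $w'\in W'$ with $w'_e=0$. Comparing $z=w$ with $z=w'$ and using $F'(w')\le F'(w)$, we get $w'_{g^*}\le w_{g^*}$. Comparing $z=w$ with $z=w\vee w'$ then gives $F'(w\vee w')\ge F'(w)$. By \eqref{eq:mod} we have $F'(w\wedge w')\le F'(w')$, so $w\wedge w'\in W'$. The induction hypothesis now yields
$$\deg x_i\ge-(w\wedge w')_i\ge-w_i\qquad\text{for }i\notin\{e,f,g\}.$$

The first sign was right: Taking the coefficient of $a_f$ in \eqref{eq:main} gives
$$c_e+x_f+\sum_{i\ne e,f}c_ix_i=0.$$
By Cramer's rule, $\deg c_i=p(B_0-f+i)-p(B_0)$ whenever $c_i\ne0$. This is at least $w_i-w_f$, with equality exactly when $B_0-f+i$ is a transversal. Thus $\deg c_e=-w_f$, while every term $c_ix_i$ in the sum has larger degree. The lowest degree in a vanishing sum occurs at least twice, so $x_f$ and $-c_e$ have the same leading term. Hence $x$ is conforming, and $\deg x_f=-w_f$ as \eqref{eq:bound} requires.
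\end{proof}

\begin{example}
Take the columns of a matrix with entries $\sigma_{ij}t^{\alpha_{ij}}$, where the signs $\sigma_{ij}=\pm1$ are arbitrary and the exponents are generic. The tropical linear space is dual to a transverse intersection of tropical hyperplanes, and it was shown in \cite{Sp} that such spaces are series-parallel. If each $\alpha_{ij}$ is close to $-ij$, the diagonal term leads in every maximal minor, and we obtain the Lawrence oriented matroids. So Theorem \ref{tropical} contains the result of \cite{FV}. \qed
\end{example}

\end{document}
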